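\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathsf g}
\newcommand{\sP}{\mathsf P}
\newcommand{\sK}{\mathsf K}
\newcommand{\D}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\LSI}{\mathrm{LSI}}

\title[A short proof of the uniform LSI for the 2D Coulomb gas]{A Short Proof of the Uniform Logarithmic Sobolev Inequality for the 2D Coulomb Gas at the Diffusive Temperature Scale}
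\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathbb P_{N,\beta}$ be the probability measure on $\C^N$ with density proportional to
\[
 e^{-\beta|Z|^2/2}\prod_{i<j}|z_i-z_j|^{\beta/N}.
\]
Rosenzweig recently proved that it satisfies a logarithmic Sobolev inequality (LSI) for all labeled observables, with a constant independent of $N$ and locally uniform in $\beta\in(0,\infty)$. We give a short, self-contained proof. The main observation is that the many-particle Poincar\'e inequality needs no separate argument. Two moment bounds on the centered interaction give a defective LSI and, through the Efron--Stein inequality, also remove its defect. We prove the required one-particle LSI by integration by parts and a crossing argument for horizontal and vertical segments, and we prove the required partition estimate with a supermartingale. No complex analysis, quasiconformal geometry, or symmetrization is used, and all $N\ge2$ are treated at once. The rate obtained is at least $c(B)\beta$ for $0<\beta\le B$, which is the correct order as $\beta\to0$.
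\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and main theorem}

Let $N\ge2$ and $\beta>0$. The 2D Coulomb gas with quadratic confinement, at the diffusive temperature scale, is the probability measure
\begin{equation}\label{eq:law}
 \D\mathbb P_{N,\beta}(Z)
 =\mathsf Z_{N,\beta}^{-1}\,e^{-\beta|Z|^2/2}\prod_{i<j}|z_i-z_j|^{\beta/N}\D Z,
 \qquad Z=(z_1,\dots,z_N)\in\C^N\simeq\R^{2N}.
\end{equation}
Its pair potential $\g(x,y)=-\log|x-y|$ is neither bounded nor semiconvex, which rules out the usual perturbation and convexity criteria.

For an absolutely continuous probability measure $\sP$ on a Euclidean space, put
\[
 \Ent_\sP(F):=\int F\log\frac{F}{\int F\D\sP}\D\sP,
 \qquad
 \cE_\sP(f):=\int|\nabla f|^2\D\sP .
\]
Let $\Omega_N\subset\C^N$ be the open set of configurations with distinct points. The density \eqref{eq:law} is smooth and positive there, so the form $\cE_{N,\beta}:=\cE_{\mathbb P_{N,\beta}}$ is closable on $C_c^\infty(\Omega_N)$. We denote the domain of its closure by $\mathsf D_{N,\beta}$. The optimal rate $\rho_{N,\beta}$ is the largest $\rho$ such that $\rho\Ent_{\mathbb P_{N,\beta}}(f^2)\le2\cE_{N,\beta}(f)$ for all real $f\in\mathsf D_{N,\beta}$.

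\begin{theorem}[Uniform LSI]\label{thm:main}
For each $B>0$ there is $c(B)>0$ such that, whenever $0<\beta\le B$, $N\ge2$, and $f\in\mathsf D_{N,\beta}$ is real-valued,
\begin{equation}\label{eq:main}
 \Ent_{\mathbb P_{N,\beta}}(f^2)\le\frac{2}{c(B)\,\beta}\,\cE_{N,\beta}(f).
\end{equation}
In particular, $\inf_{\beta\in I}\inf_{N\ge2}\rho_{N,\beta}>0$ for every compact interval $I\subset(0,\infty)$.
\end{theorem}

Apart from the behavior of the constant as $\beta\to0$, this result is due to Rosenzweig \cite[Thm.~1.1]{Ros26}. The purpose of this paper is to give a simpler proof.

\subsection{The one-particle theorem and a many-particle criterion}

A \emph{test function} will mean a bounded, real-valued Lipschitz function. We say that $\sP$ satisfies $\LSI(L)$ if $\Ent_\sP(f^2)\le L\,\cE_\sP(f)$ for all test functions $f$. The first ingredient concerns the law of one particle when the others are frozen. Up to a dilation, it is the LSI in \cite[Thm.~1.2]{Ros26}.

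\begin{theorem}[One-particle LSI]\label{thm:one}
For each $B>0$ there is $L_1(B)<\infty$ with the following property. If $y_1,\dots,y_n\in\C$ and $b_1,\dots,b_n\ge0$ satisfy $\sum_jb_j\le B$, then the probability measure on $\C$ proportional to $e^{-|x|^2/2}\prod_j|x-y_j|^{b_j}\D x$ satisfies $\LSI(L_1(B))$.
\end{theorem}

The second ingredient passes from one particle to $N$ particles. Given a probability measure $\mu$, we write $\E$ for integration against $\mu^{\otimes N}$ and $\E_i$ for integration against $\mu$ in the $i$th variable only.

\begin{theorem}[Many-particle criterion]\label{thm:criterion}
Let $\mu$ be a strictly positive probability density on $\R^d$, let $M\ge1$, and let $A\in L^2(\mu^{\otimes N})$ satisfy
\begin{equation}\label{eq:hyp}
 \sum_{i=1}^N(A-\E_iA)=2A,\qquad \E A^2\le M,\qquad \E e^{-3A}\le M.
\end{equation}
Define $\D\sP=\sK^{-1}e^{-A}\D\mu^{\otimes N}$, where $\sK=\E e^{-A}$. Suppose that, for each $i$, the conditional law under $\sP$ of $x_i$ given the other coordinates satisfies $\LSI(L_1)$ almost surely. Then $\sP$ satisfies $\LSI(C(M)L_1)$, where $C(M)$ depends only on $M$.
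\end{theorem}

The identity in \eqref{eq:hyp} holds for every sum of pair interactions that have mean zero in each variable. The criterion assumes no Poincar\'e inequality for $\sP$, no smallness of $M$, and no regularity of $A$.

\subsection{Proof strategy}

Theorems~\ref{thm:one} and~\ref{thm:criterion} are proved in the same two steps. The first is a defective LSI. The second is a lower bound on the energy of a function that equals $0$ on one set and $1$ on another, both sets having measure at least a fixed $\delta>0$. Lemma~\ref{lem:tight} turns these two statements into an LSI. The second step is much easier than a Poincar\'e inequality, because the bound may depend arbitrarily badly on $\delta$.

For one particle, the defective LSI comes from the ground-state substitution and the identity $\operatorname{div}(x/|x|)=1/|x|$. For the energy bound, we observe that the function must oscillate along many horizontal or many vertical segments, and that the weight is bounded below on most segments.

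For $N$ particles, we cut off the region where $|A|$ is large. On the rest of the space, $\mu^{\otimes N}$ is dominated by a multiple of $\sP$. Gradients are poorly suited to this cutoff: for the Coulomb gas $\E|\nabla A|^2=\infty$, since $|x|^{-2}$ is not locally integrable in the plane. In the Efron--Stein inequality, however, the cost of the cutoff is governed by
\begin{equation}\label{eq:key}
 \sum_{i=1}^N\E(A-\E_iA)^2=\E\Bigl[A\sum_{i=1}^N(A-\E_iA)\Bigr]=2\,\E A^2,
\end{equation}
which is bounded independently of $N$. This identity is the key to the simplification.

It then remains to write the rescaled gas in the form required by Theorem~\ref{thm:criterion} and to verify \eqref{eq:hyp}.

\subsection{Relation to previous work and scope}

The only earlier proof of the uniform LSI for \eqref{eq:law} at all temperatures that we know is that of \cite{Ros26}. It obtains the one-particle theorem from the Bonk--Lang parametrization, strong-$A_\infty$ weights, a weak-$L^2$ field estimate, and a super-Poincar\'e inequality. It proves a many-particle Poincar\'e inequality by means of a weighted $\bar\partial$ estimate, removal of holomorphic poles, random transpositions, and a compactness argument for small $N$. It takes the partition estimate from Delgadino and Gvalani \cite{DG25}. The present proof uses none of these inputs.

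We do keep the outer scheme of \cite{Ros26}: one-site inequalities, a product reference measure, an entropy estimate with bounded defect, and Rothaus's lemma. In particular, Step~1 of Section~\ref{sec:criterion} is a streamlined form of the argument for \cite[Prop.~5.4]{Ros26}, and Lemma~\ref{lem:density} is a variant of \cite[Lem.~3.3]{Ros26}. For regular mean-field energies, the route through a defective LSI and a Poincar\'e inequality was followed by S.~Wang \cite{Wan24}.

Becker and Menegaki \cite{BM26} proved uniform Poincar\'e inequalities for weakly coupled Coulomb gases, using the ground-state substitution and a Dobrushin condition. Guillin, Liu, Nectoux, and Wu \cite{GLNW26} proved a uniform LSI on the torus. They have an abstract entropy estimate with defect, and they tighten it with a Poincar\'e inequality that requires a small charge. Periodic results at all temperatures are announced in \cite[\S7.4]{Ros26}, again based on a separate spectral-gap argument. We have not found Theorem~\ref{thm:criterion}, which dispenses with such an argument, in the literature.

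Several of our tools are adapted from other settings. That a weak form of the Poincar\'e inequality suffices to tighten a defective LSI goes back to Aida \cite{Aid98} and Mathieu \cite{Mat98}; see also R\"ockner and Wang \cite{RW01}. Lemma~\ref{lem:tight} is an elementary version of this principle. Aida \cite{Aid01} transferred weak Poincar\'e inequalities to weighted measures by cutting off the density. Our contribution is to perform such a cutoff in the Efron--Stein form, where \eqref{eq:key} applies. Deriving a weighted LSI from the Euclidean one by a form bound on the potential is the method of Rosen \cite{Ros76}, and our crossing argument is an instance of the classical length--area method.

The partition estimate in Proposition~\ref{prop:partition} is known, and it has been extended to Riesz kernels \cite{DG25,WZ26,DGR26}. As in those works, we split the kernel into a regular positive-definite part and a small singular part. The singular part is handled there by moment estimates, $U$-statistic inequalities, or a cluster expansion. We use Lemma~\ref{lem:small} instead, which is a one-sided relative of the exponential estimate of Jabin and Wang \cite{JW18}. A martingale approach to that estimate appears in Lim, Lu, and Nolen \cite{LLN20}; see also \cite{HZZ26} for related Hilbert-space bounds.

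\subsection{Organization of the paper}

Section~\ref{sec:tight} lists the classical results we use and proves the tightening lemma. Theorem~\ref{thm:one} is proved in Section~\ref{sec:one} and Theorem~\ref{thm:criterion} in Section~\ref{sec:criterion}. Section~\ref{sec:partition} verifies \eqref{eq:hyp} for the Coulomb gas, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{sec:outlook} discusses the constants and other confining potentials.

\section{Classical tools and a tightening lemma}\label{sec:tight}

\subsection{Classical tools}

Beyond standard analysis, the proof relies only on the following facts.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{F:rothaus} \emph{Rothaus's lemma} \cite[Lem.~5.1.4]{BGL14}. For a probability measure $\sP$ and bounded $f$,
\[
 \Ent_\sP(f^2)\le\Ent_\sP\bigl((f-\textstyle\int f\D\sP)^2\bigr)+2\Var_\sP(f).
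\]
\item\label{F:sub} \emph{The Efron--Stein inequality and subadditivity of entropy} \cite[Chaps.~3--4]{BLM13}. For $G\in L^2(\mu^{\otimes N})$, with $G\ge0$ in the second inequality,
\[
 \Var_{\mu^{\otimes N}}(G)\le\sum_i\E(G-\E_iG)^2,
 \qquad
 \Ent_{\mu^{\otimes N}}(G)\le\sum_i\E\Bigl[G\log\frac{G}{\E_iG}\Bigr].
\]
\item\label{F:dv} \emph{The entropy inequality} \cite[Chap.~4]{BLM13}. If $G,W\in L^2(\mu^{\otimes N})$, $G\ge0$, and $\E G=1$, then $\E[GW]\le\E[G\log G]+\log\E e^W$.
\item\label{F:euclid} \emph{The Euclidean LSI} \cite[Thm.~8.14]{LL01}, in a nonsharp form. If $\psi\in H^1(\R^2)$ and $\|\psi\|_2=1$, then $\int\psi^2\log\psi^2\D x\le\|\nabla\psi\|_2^2$.
\item\label{F:schauder} \emph{Schauder's theorem} \cite[Cor.~11.2]{GT01}. A continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact.
\end{enumerate}
We also recall that $\LSI(L)$, applied to $1+tf$ with $t\to0$, gives $\Var_\sP(f)\le\frac L2\cE_\sP(f)$.

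\subsection{Removing the defect}

Call a test function $v$ \emph{$\delta$-separating} for $\sP$ if
\[
 0\le v\le1,\qquad\sP(v=0)\ge\delta,\qquad\sP(v=1)\ge\delta .
\]

\begin{lemma}[Tightening]\label{lem:tight}
Let $L_0,D\ge0$ and $\kappa>0$, and put $\delta=\frac12e^{-D-1}$. Suppose that
\begin{equation}\label{eq:defective}
 \Ent_\sP(f^2)\le L_0\,\cE_\sP(f)+D\int f^2\D\sP
\end{equation}
for all test functions $f$, and that $\cE_\sP(v)\ge\kappa$ for all $\delta$-separating $v$. Then $\sP$ satisfies $\LSI(L)$ with $L=L_0+2(D+2)(L_0+\kappa^{-1})$.
\end{lemma}

\begin{proof}
Given a test function $f$, choose quantiles $s_-$ and $s_+$ with
\[
 \sP(f<s_-)\le\delta\le\sP(f\le s_-),\qquad \sP(f>s_+)\le\delta\le\sP(f\ge s_+).
\]
Since $2\delta<1$, we have $s_-\le s_+$. Put $f^*=\min\{s_+,\max\{s_-,f\}\}$ and $u=f-f^*$. Both are $1$-Lipschitz functions of $f$, so their energies are at most $\cE_\sP(f)$.

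As $\sP(u\ne0)\le2\delta=e^{-D-1}$, Jensen's inequality gives $\Ent_\sP(u^2)\ge(D+1)\int u^2\D\sP$. Hence \eqref{eq:defective} implies $\int u^2\D\sP\le L_0\cE_\sP(f)$. If $s_-<s_+$, then $(f^*-s_-)/(s_+-s_-)$ is $\delta$-separating. So in all cases $(s_+-s_-)^2\le\kappa^{-1}\cE_\sP(f)$. Therefore
\[
 \Var_\sP(f)\le\int(f-s_-)^2\D\sP\le2\int u^2\D\sP+2(s_+-s_-)^2\le2(L_0+\kappa^{-1})\,\cE_\sP(f).
\]
Finally, \ref{F:rothaus} and \eqref{eq:defective} give $\Ent_\sP(f^2)\le L_0\cE_\sP(f)+(D+2)\Var_\sP(f)$.
\end{proof}

\section{The one-particle inequality}\label{sec:one}

Fix $B>0$. In this section and in Section~\ref{sec:partition}, $C$ denotes a positive constant that depends only on $B$ and may change from line to line. We identify an absolutely continuous measure with its density.

\subsection{Bounds on the density}

For a positive measure $\sigma$ on $\C$ of mass at most $B$, define
\[
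 w_\sigma(x):=\exp\int\log\frac{|x-y|}{1+|y|}\D\sigma(y),
 \qquad
 \nu_\sigma(x):=Z_\sigma^{-1}e^{-|x|^2/2}w_\sigma(x),
\]
where $Z_\sigma$ makes $\nu_\sigma$ a probability density. The measure in Theorem~\ref{thm:one} is $\nu_\sigma$ with $\sigma=\sum_jb_j\delta_{y_j}$.

\begin{lemma}[Two-sided bounds]\label{lem:density}
Let $m(x):=e^{4B+1}(1+|x|)^Be^{-|x|^2/2}$. For every such $\sigma$, we have $\nu_\sigma\le m$ and
\begin{equation}\label{eq:lower}
 -\log\nu_\sigma(x)\le C+\frac{|x|^2}2+\int\log\Bigl(1+\frac{1+|x|}{|x-y|}\Bigr)\D\sigma(y).
\end{equation}
\end{lemma}

\begin{proof}
From $|x-y|\le(1+|x|)(1+|y|)$ and $1+|y|\le|x-y|+1+|x|$ we get
\begin{equation}\label{eq:w}
 -\int\log\Bigl(1+\frac{1+|x|}{|x-y|}\Bigr)\D\sigma(y)\le\log w_\sigma(x)\le B\log(1+|x|).
\end{equation}
The upper bound gives $Z_\sigma\le C$, and then the lower bound gives \eqref{eq:lower}. On the unit disk, $\log w_\sigma(x)\ge-2\int|x-y|^{-1}\D\sigma(y)$. The average of $|x-y|^{-1}$ over this disk is at most $2$ for every $y$. Jensen's inequality thus yields $Z_\sigma\ge\pi e^{-1/2-4B}$, and so $\nu_\sigma\le m$.
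\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

Let $\sigma$ be finitely supported, and write $\nu=\nu_\sigma=e^{-U}$. Away from the atoms of $\sigma$,
\begin{equation}\label{eq:U}
 \nabla U(x)=x-\int\frac{x-y}{|x-y|^2}\D\sigma(y),\qquad\Delta U=2.
\end{equation}
We verify the two hypotheses of Lemma~\ref{lem:tight}.

\medskip\noindent\emph{Step 1: the defective inequality.}
Let $f$ be a test function with $\int f^2\D\nu=1$, and put $\psi=f\sqrt\nu$, so that
\[
 \sqrt\nu\,\nabla f=\nabla\psi+\tfrac12\psi\nabla U.
\]
At small distance $r$ from an atom of mass $b>0$, we have $\psi^2=O(r^b)$ and $|\nabla U|=O(r^{-1})$. At infinity, $\nu$ has Gaussian decay. Hence $\psi\nabla U\in L^2$ and $\psi\in H^1(\R^2)$, and the flux of $\psi^2\nabla U$ through a small circle about an atom is $O(r^b)$. We may therefore integrate by parts to get $\int\nabla(\psi^2)\cdot\nabla U\D x=-2$. With norms taken in $L^2(\D x)$, this gives
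\begin{equation}\label{eq:ground}
 \|\nabla\psi\|_2^2+\tfrac14\|\psi\nabla U\|_2^2=\cE_\nu(f)+1=:\Theta^2 .
\end{equation}
Set
\[
 W:=\|(1+|x|)\psi\|_2,\qquad J:=\iint\frac{1+|x|}{|x-y|}\,\psi(x)^2\D x\D\sigma(y),
\]
and note that $\Theta,W\ge1$. The unit vector field $(x-y)/|x-y|$ has divergence $1/|x-y|$. Thus, for every $y$,
\[
 \int\frac{1+|x|}{|x-y|}\,\psi^2\D x
 \le\int\bigl|\nabla\bigl((1+|x|)\psi^2\bigr)\bigr|\D x
 \le1+2W\Theta\le3W\Theta,
\]
and so $J\le3BW\Theta$. By \eqref{eq:U},
\begin{equation}\label{eq:x}
 1+|x|\le1+|\nabla U(x)|+\int\frac{\D\sigma(y)}{|x-y|}.
\end{equation}
Multiply by $(1+|x|)\psi^2$, integrate, and use \eqref{eq:ground}. We obtain
\[
 W^2\le W+2W\Theta+J\le3(1+B)W\Theta .
\]
Hence $W\le C\Theta$ and $J\le C\Theta^2$. Now \ref{F:euclid}, \eqref{eq:lower}, and $\log(1+t)\le t$ give
\[
 \Ent_\nu(f^2)=\int\psi^2\log\psi^2\D x+\int U\psi^2\D x
 \le\Theta^2+C+\tfrac12W^2+J\le C\bigl(\cE_\nu(f)+1\bigr).
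\]
By homogeneity, \eqref{eq:defective} holds with $L_0=D=C$.

\medskip\noindent\emph{Step 2: separating functions.}
Let $\delta=\frac12e^{-D-1}$, and let $v$ be $\delta$-separating for $\nu$. Write $x=(s,t)$. Choose $R\ge1$, depending only on $B$, so that $m$ has integral at most $\delta/2$ outside the square $S=[-R,R]^2$. Since $\nu\le m$, each of the compact sets $S\cap\{v=0\}$ and $S\cap\{v=1\}$ has area at least $\delta/(2\|m\|_\infty)$. Let $I_0$ be the projection of the first set on the $t$-axis, and $I_1$ the projection of the second on the $s$-axis. Both have length at least $\lambda:=\delta/(4R\|m\|_\infty)$.

Suppose first that every horizontal segment $[-R,R]\times\{t\}$ with $t\in I_0$ contains a point where $v\ge\frac12$. Then $v$ oscillates by at least $\frac12$ on each of them, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:line}
 \int_{-R}^R|\partial_sv(s,t)|^2\D s\ge\frac1{8R}\qquad(t\in I_0).
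\end{equation}
On $S$ we have $1+|x|\le3R$, and $|x-y|\ge|t-\operatorname{Im}y|$. So \eqref{eq:lower} implies $\nu(s,t)\ge e^{-\Phi(t)}$ on $S$, where
\[
 \Phi(t):=C+R^2+\int\log\Bigl(1+\frac{3R}{|t-\operatorname{Im}y|}\Bigr)\D\sigma(y)\ge0 .
\]
The logarithm is locally integrable on the line, so $\int_{-R}^R\Phi\D t\le C_1$ with $C_1$ depending only on $B$. By Markov's inequality, $\Phi\le2C_1/\lambda$ on a subset of $I_0$ of length at least $\lambda/2$. Integrating \eqref{eq:line} over that subset gives
\[
 \cE_\nu(v)\ge\frac{\lambda}{16R}\,e^{-2C_1/\lambda}=:\kappa .
\]

In the remaining case, $v<\frac12$ along an entire horizontal segment of $S$. Every vertical segment $\{s\}\times[-R,R]$ with $s\in I_1$ crosses it and also contains a point where $v=1$. Thus $v$ oscillates by at least $\frac12$ on each of these vertical segments, and the same argument applies with the coordinates exchanged.

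The constants $L_0$, $D$, and $\kappa$ depend only on $B$, so Lemma~\ref{lem:tight} completes the proof. \qed

\section{From one particle to many}\label{sec:criterion}

This section proves Theorem~\ref{thm:criterion}, again by verifying the hypotheses of Lemma~\ref{lem:tight}. Integrating the identity in \eqref{eq:hyp} gives $\E A=0$. Jensen's inequality then shows that
\begin{equation}\label{eq:K}
 1\le\sK\le M,\qquad\E e^{-2A}\le M .
\end{equation}
Let $\sP_iF:=\E_i(Fe^{-A})/\E_ie^{-A}$ denote the conditional expectation under $\sP$ given all coordinates but the $i$th. Apply the one-site LSI and its Poincar\'e consequence in each variable, integrate, and sum. For every test function $f$, this gives
\begin{equation}\label{eq:onesite}
 \sum_i\int f^2\log\frac{f^2}{\sP_i(f^2)}\D\sP\le L_1\cE_\sP(f),
 \qquad
 \sum_i\int(f-\sP_if)^2\D\sP\le\frac{L_1}2\cE_\sP(f).
\end{equation}

\medskip\noindent\emph{Step 1: the defective inequality.}
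Let $f$ be a test function with $\int f^2\D\sP=1$, and put $G=\sK^{-1}f^2e^{-A}$. Then $\E G=1$ and $G\in L^2(\mu^{\otimes N})$, so all the expectations below are finite. Since $\E_ie^{-A}\ge e^{-\E_iA}$, on $\{G>0\}$ we have
\[
 \frac G{\E_iG}=\frac{f^2}{\sP_i(f^2)}\cdot\frac{e^{-A}}{\E_ie^{-A}}
 \le\frac{f^2}{\sP_i(f^2)}\,e^{-(A-\E_iA)} .
\]
Insert this into the entropy bound in \ref{F:sub}, and use \eqref{eq:onesite} and the identity in \eqref{eq:hyp}. The result is
\[
 \E[G\log G]+2\,\E[GA]\le L_1\cE_\sP(f).
\]
On the other hand, \ref{F:dv} with $W=-3A$ gives
\[
 -\E[G\log G]-3\,\E[GA]\le\log M .
\]
Adding twice the first inequality to the second, we find
\[
 \Ent_\sP(f^2)=\E[G\log G]+\E[GA]+\log\sK\le2L_1\cE_\sP(f)+2\log M .
\]
Thus \eqref{eq:defective} holds with $L_0=2L_1$ and $D=2\log M$.

\medskip\noindent\emph{Step 2: separating functions.}
Let $\delta=\frac12e^{-D-1}$, and let $v$ be $\delta$-separating for $\sP$. By \eqref{eq:K} and the Cauchy--Schwarz inequality, $\sP(F)^2\le M\mu^{\otimes N}(F)$ for every event $F$. Hence $v$ is $\eta$-separating for $\mu^{\otimes N}$, where $\eta:=\delta^2/M$. Writing the variance as half the mean squared difference of two independent copies, we get
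\begin{equation}\label{eq:varlow}
 \Var_{\mu^{\otimes N}}(v)\ge\mu^{\otimes N}(v=0)\,\mu^{\otimes N}(v=1)\ge\eta^2 .
\end{equation}

For $T>0$, let $\chi:=(1-|A|/T)_+$. This cutoff has three properties:
\begin{equation}\label{eq:chi}
 \E(1-\chi)^2\le\frac M{T^2},\qquad
 \sum_i\E(\chi-\E_i\chi)^2\le\frac{2M}{T^2},\qquad
 \chi^2\D\mu^{\otimes N}\le Me^T\D\sP .
\end{equation}
The first holds because $0\le1-\chi\le|A|/T$. The second follows from \eqref{eq:key}, because $\chi$ is a $T^{-1}$-Lipschitz function of $A$, so its variance in each variable is at most $T^{-2}$ times that of $A$. The third follows from $\chi^2\le e^{T-A}$ and $\sK\le M$.

The function $(\sP_iv)(\E_i\chi)$ does not depend on $x_i$, and $\E_i(v\chi)$ is the best $L^2(\mu^{\otimes N})$ approximation of $v\chi$ among such functions. Since $0\le\sP_iv\le1$, it follows that
\[
 \E\bigl(v\chi-\E_i(v\chi)\bigr)^2
 \le\E\bigl(v\chi-(\sP_iv)(\E_i\chi)\bigr)^2
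 \le2\,\E\bigl[\chi^2(v-\sP_iv)^2\bigr]+2\,\E(\chi-\E_i\chi)^2 .
\]
Sum over $i$. The Efron--Stein inequality, \eqref{eq:chi}, and \eqref{eq:onesite} give
\[
 \Var_{\mu^{\otimes N}}(v\chi)\le Me^TL_1\cE_\sP(v)+\frac{4M}{T^2}.
\]
Combining this with \eqref{eq:varlow} and the first bound in \eqref{eq:chi}, we obtain
\[
 \eta^2\le2\Var_{\mu^{\otimes N}}(v\chi)+2\,\E(1-\chi)^2\le2Me^TL_1\cE_\sP(v)+\frac{10M}{T^2}.
\]
The choice $T=\sqrt{20M}/\eta$ yields $\cE_\sP(v)\ge\kappa:=\eta^2e^{-T}/(4ML_1)$.

The numbers $D$, $\eta$, and $T$ depend only on $M$, while $L_0$ and $\kappa^{-1}$ are proportional to $L_1$. Lemma~\ref{lem:tight} therefore gives $\LSI(C(M)L_1)$. \qed

\section{The product reference and the partition estimate}\label{sec:partition}

Fix $N\ge2$ and $0<\beta\le B$, and put $a=\beta/N$ and $q=(N-1)a\le B$. In the variables $X=\sqrt\beta\,Z$, the measure \eqref{eq:law} becomes
\begin{equation}\label{eq:scaled}
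 \D\sP(X)\propto\exp\Bigl(-\frac12\sum_i|x_i|^2-a\sum_{i<j}\g(x_i,x_j)\Bigr)\D X .
\end{equation}

\subsection{Centering the interaction}

Our reference is the thermal equilibrium measure with total charge $q$. We need only its defining equation and the bound $\mu\le m$.

\begin{lemma}[Reference measure]\label{lem:fixed}
There is a strictly positive probability density $\mu\le m$ such that $\mu=\nu_{q\mu}$.
\end{lemma}

\begin{proof}
In the Hilbert space $H=L^2(m^{-1}\D x)$, the set $\mathcal K$ of probability densities bounded by $m$ is convex, closed, and bounded, hence weakly sequentially compact. By Lemma~\ref{lem:density}, it is nonempty and $\mu\mapsto\nu_{q\mu}$ maps it into itself.

For each $x$, the function $y\mapsto\log(|x-y|/(1+|y|))$ belongs to $L^2(m\D y)$. Thus $\mu\mapsto\log w_{q\mu}(x)$ is given on $\mathcal K$ by a bounded linear functional on $H$. If $\mu_n\to\mu$ weakly in $\mathcal K$, then $w_{q\mu_n}\to w_{q\mu}$ pointwise. By \eqref{eq:w} and dominated convergence, $Z_{q\mu_n}\to Z_{q\mu}$ and $\nu_{q\mu_n}\to\nu_{q\mu}$ in the norm of $H$. So the map is continuous with compact image, and \ref{F:schauder} gives a fixed point. It is positive because $\log w_{q\mu}$ is finite everywhere.
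\end{proof}

Fix this $\mu$. For a symmetric kernel $k$, write
\begin{gather*}
 \bar k(x):=\int k(x,y)\D\mu(y),\qquad
 \tilde k(x,y):=k(x,y)-\bar k(x)-\bar k(y)+\int\bar k\D\mu,\\
 A_k:=a\sum_{i<j}\tilde k(x_i,x_j).
\end{gather*}
The kernel $\tilde k$ has mean zero in each variable and does not change when a constant is added to $k$. Some kernels below are infinite on the diagonal, which is a null set.

Set $A:=A_\g$. Up to an additive constant, $A=a\sum_{i<j}\g(x_i,x_j)-q\sum_i\bar\g(x_i)$, while Lemma~\ref{lem:fixed} says that $\mu\propto\exp(-|x|^2/2-q\bar\g)$. Comparing with \eqref{eq:scaled}, we obtain
\begin{equation}\label{eq:modulated}
 \D\sP=\sK^{-1}e^{-A}\D\mu^{\otimes N}.
\end{equation}
The operator $\E_i$ annihilates the terms of $A$ that contain $x_i$ and leaves the others unchanged. Each term contains two variables, so
\begin{equation}\label{eq:degenerate}
 \sum_i(A-\E_iA)=2A .
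\end{equation}

\subsection{Moment bounds}

We begin with small kernels. In this subsection, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$.

\begin{lemma}[Small kernels]\label{lem:small}
Let $k$ be a symmetric measurable kernel such that, for every $x$,
\[
 \int k(x,y)\D\mu(y)=0,\qquad\|k(x,\cdot)\|\le\frac1{8N},\qquad k(x,\cdot)\ge-\frac1{8N}.
\]
Then $\E\exp\bigl(-\sum_{i<j}k(x_i,x_j)\bigr)\le e^{1/16}$.
\end{lemma}

\begin{proof}
For $0\le n\le N$, define
\[
 \phi_n:=\sum_{i\le n}k(x_i,\cdot),\qquad
 Y_n:=-\sum_{i<j\le n}k(x_i,x_j)+4(N-n)\|\phi_n\|^2 .
\]
Then $Y_0=0$, and we must bound $\E e^{Y_N}$. Let $n<N$, fix $x_1,\dots,x_n$, and write $x=x_{n+1}$ and $c=4(N-n-1)\le4N$. Expanding $\|\phi_n+k(x,\cdot)\|^2$ gives
\[
 Y_{n+1}-Y_n=\xi(x)-4\|\phi_n\|^2+c\|k(x,\cdot)\|^2,
 \qquad
 \xi(x):=-\phi_n(x)+2c\langle\phi_n,k(x,\cdot)\rangle .
\]
The hypotheses imply
\[
 -\phi_n\le\tfrac18,\qquad
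 |2c\langle\phi_n,k(x,\cdot)\rangle|\le\|\phi_n\|\le\tfrac18,\qquad
 c\|k(x,\cdot)\|^2\le\tfrac1{16N}.
\]
Thus $\xi\le1$ and $\|\xi\|\le2\|\phi_n\|$. Also $\int\xi\D\mu=0$, because $k$ is symmetric and centered. Since $e^t\le1+t+t^2$ for $t\le1$,
\[
 \int e^\xi\D\mu\le1+4\|\phi_n\|^2\le e^{4\|\phi_n\|^2}.
\]
Hence $\E_{n+1}e^{Y_{n+1}}\le e^{1/(16N)}e^{Y_n}$, and iteration proves the lemma.
\end{proof}

\begin{proposition}[Partition estimate]\label{prop:partition}
There is $M\ge1$, depending only on $B$, such that $\E A^2\le M$ and $\E e^{-3A}\le M$.
\end{proposition}

\begin{proof}
The terms of $A$ are mutually orthogonal, and $k\mapsto\tilde k$ is an orthogonal projection in $L^2(\mu^{\otimes2})$. Therefore
\[
 \E A^2=a^2\binom N2\iint\tilde\g^2\D\mu\D\mu\le\frac{B^2}2\iint\g(x,y)^2m(x)m(y)\D x\D y\le C .
\]
For the exponential moment, let $\varepsilon>0$ and write $\g=h+\ell-\log\varepsilon$, where
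\[
 h(x,y):=\frac12\log\Bigl(1+\frac{\varepsilon^2}{|x-y|^2}\Bigr)\ge0,
 \qquad
 \ell(x,y):=-\frac12\log\Bigl(1+\frac{|x-y|^2}{\varepsilon^2}\Bigr)\le0 .
\]
Then $A=A_h+A_\ell$. By the Cauchy--Schwarz inequality, it suffices to bound $\E e^{-6A_h}$ and $\E e^{-6A_\ell}$.

\smallskip\noindent\emph{The singular part.}
The function $\log(1+|z|^{-2})$ belongs to $L^2(\C)$, and $\mu\le\|m\|_\infty$. By scaling, $\|h(x,\cdot)\|\le C\varepsilon$ for all $x$. Fix $\varepsilon$, depending only on $B$, so that this bound is at most $\tau:=1/(96B)$. Then $0\le\bar h\le\tau$, and so $\tilde h\ge-2\tau$. Moreover, $\tilde h(x,\cdot)$ is obtained from $h(x,\cdot)-\bar h$ by subtracting its mean, so $\|\tilde h(x,\cdot)\|\le2\tau$. Since $12a\tau\le1/(8N)$, Lemma~\ref{lem:small} applies to $k=6a\tilde h$ and gives $\E e^{-6A_h}\le e^{1/16}$.

\smallskip\noindent\emph{The regular part.}
Frullani's formula gives
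\[
 \ell(x,y)=\frac12\int_0^\infty\bigl(e^{-t|x-y|^2}-1\bigr)e^{-t\varepsilon^2}\frac{\D t}t .
\]
Gaussian kernels are positive definite, and the signed measure $\omega=\sum_i(\delta_{x_i}-\mu)$ has mass zero and finite moments. Hence
\[
 \sum_{i,j}\tilde\ell(x_i,x_j)=\iint\ell\D\omega\D\omega\ge0,
 \qquad\text{that is,}\qquad
 -2A_\ell\le a\sum_i\tilde\ell(x_i,x_i).
\]
Since $\ell(x,x)=0$, $\ell\le0$, and $\mu\le m$, we have $\tilde\ell(x,x)\le-2\bar\ell(x)\le C+2\log(1+|x|)$. By independence and Jensen's inequality,
\[
 \E e^{-6A_\ell}\le\Bigl(\int e^{3a\tilde\ell(x,x)}\D\mu\Bigr)^{N}
 \le\int e^{3\beta\tilde\ell(x,x)}\D\mu
 \le C\int(1+|x|)^{6B}m(x)\D x\le C .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sP$ be the rescaled gas \eqref{eq:scaled}. By \eqref{eq:modulated}, \eqref{eq:degenerate}, and Proposition~\ref{prop:partition}, it has the form required in Theorem~\ref{thm:criterion}, with $M$ depending only on $B$. The conditional law of $x_i$ given the other particles is proportional to $e^{-|x|^2/2}\prod_{j\ne i}|x-x_j|^a\D x$. Its exponents add up to $q\le B$, so it satisfies $\LSI(L_1(B))$ by Theorem~\ref{thm:one}. Hence $\sP$ satisfies $\LSI(L)$ with $L=C(M)L_1(B)$.

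Undoing the dilation shows that $\mathbb P_{N,\beta}$ satisfies $\LSI(L/\beta)$. This is \eqref{eq:main} with $c(B)=2/L$ for all test functions, and in particular for all real $f\in C_c^\infty(\Omega_N)$.

Given a real $f\in\mathsf D_{N,\beta}$, choose real $f_n\in C_c^\infty(\Omega_N)$ converging to $f$ in the form norm and almost everywhere. The energies and the $L^2$ norms converge. Since $t\log t$ is bounded below, Fatou's lemma gives $\Ent(f^2)\le\liminf_n\Ent(f_n^2)$, and \eqref{eq:main} follows. Finally, if $I=[\beta_-,\beta_+]\subset(0,\infty)$, then $\rho_{N,\beta}\ge c(\beta_+)\beta_->0$ for all $\beta\in I$ and $N\ge2$.
\end{proof}

\section{Perspective and outlook}\label{sec:outlook}

\subsection{Dependence on the temperature}

The center of mass under \eqref{eq:law} is Gaussian, which forces $\rho_{N,\beta}\le\beta$; see \cite[Prop.~2.4]{Ros26}. Theorem~\ref{thm:main} thus shows that $\rho_{N,\beta}$ is comparable to $\beta$ on every interval $(0,B]$, uniformly in $N$. The constant $c(B)$ is computable, since the fixed point $\mu$ enters the estimates only through the bound $\mu\le m$. It is very small, however, and the argument gives no useful information as $\beta\to\infty$. Nor does it recover the explicit Poincar\'e constant for symmetric observables in \cite[\S4]{Ros26}.

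\subsection{Other confining potentials}

The proof uses little about the Gaussian factor. Replace $|x|^2/2$ in \eqref{eq:scaled} by a potential $V\in C^2(\R^2)$ with $V(0)=0$ such that, for some $\Lambda\ge1$,
\[
 \|\nabla^2V\|_{\mathrm{op}}\le\Lambda,\qquad x\cdot\nabla V(x)\ge\Lambda^{-1}|x|^2-\Lambda .
\]
With constants now depending on $B$ and $\Lambda$, these conditions give
\[
 C^{-1}|x|^2-C\le V(x)\le C(1+|x|^2),\qquad
 C^{-1}|x|-C\le|\nabla V(x)|\le C(1+|x|).
\]
Three changes are needed. In Lemma~\ref{lem:density}, take $m=C(1+|x|)^Be^{-|x|^2/C}$ and replace $|x|^2/2$ by $C|x|^2$ in \eqref{eq:lower}. In \eqref{eq:ground}, the term $1$ becomes $\frac12\int\psi^2\Delta V\le\Lambda$, so take $\Theta^2=\cE_\nu(f)+\Lambda$. In \eqref{eq:x}, the right side gains a factor $C$. The other steps change only in their constants, and the resulting gas satisfies an LSI with a constant depending only on $B$ and $\Lambda$. Thus $V$ need not be radial or convex.

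\subsection{Other interactions}

Theorem~\ref{thm:criterion} makes no reference to the plane or to the logarithm. Uniform partition estimates are available for repulsive Riesz kernels $|x|^{-s}$ on $\R^d$ with $0<s<d/2$ \cite{WZ26,DGR26}. For those gases, the main remaining input would be an analogue of Theorem~\ref{thm:one}, which we have not proved. For $s\ge d/2$, the interaction is not square-integrable and the criterion does not apply.

\end{document}
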